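# Hopf Subalgebras and First-Order Renormalization Group Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the ordinary first-order renormalization group equation follows from closure under the coproduct. Take finitely many Green functions whose coefficients generate a Hopf algebra with a finite-dimensional space of primitive elements. After a change of basis in each loop order, every irreducible block of them satisfies, for all Feynman rules, a first-order equation with one scalar $\beta$-function and a matrix of anomalous dimensions. This comes from a structure theorem for representations. If a finitely generated positively graded complex Lie algebra and a just infinite graded module both have homogeneous components of bounded dimension, then in large degrees the algebra acts by first-order differential operators in one variable, with scalar symbol.

## 1 Introduction

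Multiplicative renormalization has two well-known consequences. The Green functions satisfy a renormalization group equation, and their perturbative coefficients generate a Hopf subalgebra of the renormalization Hopf algebra [3, 20]. The second property is purely combinatorial, and it makes sense for series that come from no field theory. How much of the first does it force?

Foissy [8] determined which combinatorial Dyson–Schwinger equations give Hopf subalgebras. Dugan, Foissy and Yeats [5] then considered all sequences of linear combinations of trees, one in each degree, which generate a Hopf subalgebra. They introduced renormalization group equations of higher order, which correspond to polynomial structure constants. They classified the *strong* sequences, whose structure constants are polynomials of bounded degree, the bound being attained on the first diagonal. Only scaled corollas have order greater than one. For other sequences they gave examples and special cases.

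We answer the question with no assumption on the form of the structure constants, and for any finite number of Green functions. When there are finitely many independent primitive elements, the coefficients have a finite filtration. Apart from pieces in which each coefficient influences only finitely many loop orders, its factors are irreducible blocks. We prove that every block satisfies a first-order equation with operator mixing (Theorem 4). In particular the running coupling is not an input: it is constructed from the coproduct. Examples show that the restriction to blocks and the condition on primitives are both needed.

The main work is Theorem 3, on graded modules whose components have bounded dimension. For the Virasoro algebra, the corresponding classification is due to Martin and Piard [13] and Mathieu [15]. It uses elements of negative degree, which are absent here. For the positive Witt algebra, Millionschikov [17] classified modules with one-dimensional components under conditions on the action of the first generator. In Theorem 3 the dimensions are arbitrary and the Lie algebra is not given in advance.

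One step concerns the adjoint module, where we need a dichotomy between loop algebras and the Witt algebra of the kind conjectured by Shalev and Zelmanov [19]. We know of no published proof and supply one. Its use of Jordan elements follows Martínez and Zelmanov [14, 21]. It ends with a recent theorem of Mathieu [16], which builds on work of Fialowski [7] and Millionschikov.

Section 2 gives the set up, states the results, and derives the renormalization group equation from Theorem 3. Section 3 develops general tools, and Section 4 proves Theorem 3. Section 5 comments on the hypotheses.

## 2 Background and set up

We work over $\mathbb K=\mathbb C$. A graded vector space has ***finite width*** if its components have bounded dimension, and its width is the largest such dimension.

### 2.1 Trees and Feynman rules

Let $H$ be a connected graded commutative Hopf algebra with a bounded number of generators in each degree. Its graded dual is $U(\mathfrak g)$, where $\mathfrak g=\bigoplus_{j\ge1}\mathfrak g_j$ is spanned by the homogeneous infinitesimal characters. This Lie algebra has finite width. The primitive elements of $H$ are dual to $\mathfrak g/[\mathfrak g,\mathfrak g]$, so they form a finite-dimensional space exactly when $\mathfrak g$ is finitely generated.

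***Feynman rules*** are the maps $\phi=\exp_*(L\sigma):H\to\mathbb K[L]$ with $\sigma=\sum_j\sigma_j\in\prod_j\mathfrak g_j$. If $D_\sigma=(\sigma\otimes\mathrm{id})\Delta$, then
$$\frac{\partial}{\partial L}\phi=\phi\circ D_\sigma .\tag{1}$$

We consider graded left coideals $C\subset H$ of finite width, so that $\Delta C\subset H\otimes C$. For example, take finitely many series whose $n$th coefficients are linear combinations of rooted trees with $n$ vertices. Suppose these coefficients generate a Hopf subalgebra $H$ of the Connes–Kreimer algebra. Together with $1$ they span such a coideal, because each right factor in the coproduct of a tree is a tree or $1$.

The sequences $(t_n)$ of [5] are the case of one series, with $t_1=\bullet$ and all $t_n\neq0$. Their ***$\Lambda$-array*** consists of the coefficients $\lambda_{i,j}$ of $t_j\otimes t_i$ in $\Delta t_{i+j}$.

### 2.2 Green functions and modules

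The graded dual $V=\bigoplus_n C_n^*$ is a $\mathfrak g$-module by $(yv)(c)=v(D_yc)$. It is a quotient of $U(\mathfrak g)$, and its submodules are the orthogonals of the subcoideals of $C$.

From now on $\mathfrak g$ is a finitely generated positively graded Lie algebra of finite width. Modules are $\mathbb Z$-graded of finite width. Submodules and ideals are graded, and homomorphisms are homogeneous of any degree, unless we call them *ungraded*, meaning not necessarily graded. A ***tail*** of $V$ is a submodule $V_{\ge n}$. A subspace is ***cofinite*** if it has finite codimension.

**Definition 1.** A module is ***just infinite*** if it is infinite-dimensional and all its nonzero submodules are cofinite. It is ***locally finite*** if all its cyclic submodules are finite-dimensional. A quotient of coideals is a ***block*** if its dual is just infinite, and is ***locally finite*** if its dual is.

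A just infinite module is finitely generated, and each of its nonzero submodules contains a tail.

**Definition 2.** A just infinite module is ***of first order*** if some tail carries an injective homogeneous operator $q$ of positive degree with $[\mathfrak g,q]\subset\mathbb K[q]$.

By finite width, this tail is a free $\mathbb K[q]$-module of finite rank. An element $y\in\mathfrak g$ acts on it as $[y,q]\frac{d}{dq}$ plus a matrix over $\mathbb K[q]$.

**Theorem 3.** *Let $\mathfrak g$ be a finitely generated positively graded complex Lie algebra of finite width. Every just infinite $\mathfrak g$-module of finite width is of first order.*

### 2.3 The renormalization group equation and the $\beta$-function

**Theorem 4.** *Let $H$ and $C$ be as in Section 2.1, and suppose that the primitive elements of $H$ form a finite-dimensional space. Then $C$ has a finite chain of subcoideals whose factors are blocks or are locally finite. If $C$ is infinite-dimensional, the smallest nonzero term can be chosen to be a block.*

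*For each block $C''/C'$ there are positive integers $m,r,N$ and series*
$$X_s(x)=\sum_{k\ge0}c_{s,k}\,x^{n_s+km},\qquad c_{s,k}\in C''_{n_s+km},\qquad 1\le s\le r,$$
*whose coefficients form a basis of $C''$ modulo $C'+C''_{<N}$, with the following property. For every $\sigma$ there are power series $\beta(x)$ and $\gamma_{ss'}(x)$ such that*
$$\Big(D_\sigma+\beta(x)\frac{\partial}{\partial x}\Big)X_s\equiv\sum_{s'}\gamma_{ss'}(x)X_{s'}\pmod{C'+C''_{<N}}.\tag{2}$$

By (1), the Green functions $G_s=\phi(X_s)$ then satisfy
$$\Big(\frac{\partial}{\partial L}+\beta(x)\frac{\partial}{\partial x}-\gamma(x)\Big)G=\gamma_0(x,L).\tag{3}$$
The source $\gamma_0$ comes from $C'$ and from finitely many low orders. When $C'=0$ it is a polynomial in $L$ of degree less than $N$.

*Proof.* The chain is given by Lemma 6 below, which also provides a just infinite quotient of the cyclic module $C^*$ when this is infinite-dimensional.

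Apply Theorem 3 to the dual of a block. Its tail in degrees $\ge N$ has a homogeneous $\mathbb K[q]$-basis $v_1,\dots,v_r$, of degrees $n_s$. Put $m=\deg q$ and choose the $c_{s,k}$ dual to the $q^kv_s$. We have $[\sigma_j,q]=b_jq^{1+j/m}$, with $b_j=0$ unless $m\mid j$. Hence
$$\sigma_j\,q^kv_s=k\,b_j\,q^{k+j/m}v_s+q^k\sigma_jv_s .$$
On $X_s$, multiplication of the $k$th coefficient by $k$ is the operator $(x\partial_x-n_s)/m$. The matrix of the second term does not depend on $k$. Transposing gives (2), with $\beta(x)=-m^{-1}\sum_jb_jx^{j+1}$. ∎

**Corollary 5.** *Let $(t_n)$ be a sequence in the sense of [5] whose Hopf algebra has a finite-dimensional space of primitives. There are integers $m,N$, a nonempty set of residues $s$ modulo $m$, and a rescaling of the $t_n$, such that for all Feynman rules the series*
$$G_s=\sum_{n\ge N,\ n\equiv s}\phi(t_n)x^n$$
*satisfy (3) with a source polynomial in $L$. If each $t_i$ occurs as a right factor in $\Delta t_n$ for all large $n$, then all residues occur.*

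*Proof.* Use the smallest term of the chain. The components of $C$ are one-dimensional, so the change of basis is a rescaling. The last hypothesis says that $C$ is itself a block. ∎

*Example 1.* The Connes–Moscovici generators have $\lambda_{i,j}=\binom{i+j}{j+1}$, and they are the main example of a weak second-order sequence in [5]. For the generators $t_n/n!$ the array is $i/(j+1)$, which is of first order. Likewise all scaled corollas can be normalized to have $\lambda_{i,1}=1$ and $\lambda_{i,j}=0$ for $j\geq 2$.

## 3 Modules of finite width

We use two graded forms of Nakayama's lemma. A module $V$ which is bounded below is finitely generated if $\mathfrak gV$ is cofinite. A positively graded algebra is finitely generated if the span of its products is cofinite. The ***top component*** of an inhomogeneous element is its nonzero component of highest degree.

### 3.1 Just infinite modules

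Let $\ell(V)$ be the largest number of just infinite factors in a finite chain of submodules of $V$. Clearly $\ell(V)\ge\ell(V')+\ell(V/V')$.

**Lemma 6.** *An infinite-dimensional finitely generated module has a just infinite quotient. For every module $V$, the number $\ell(V)$ is finite, and $V$ has a finite chain of submodules whose factors are just infinite or locally finite.*

*Proof.* Let $\mathfrak g$ be generated in degrees $\le g$. If $V$ is finitely generated, then $V_n=\sum_{j\le g}\mathfrak g_jV_{n-j}$ for large $n$. So its cofinite submodules are finitely generated, and Zorn's lemma gives the first claim.

The same formula shows that a just infinite module is nonzero in at least one of any $g$ consecutive large degrees. Thus $\ell(V)\le wg$ if $V$ has width $w$. In a chain attaining $\ell(V)$, the other factors have no just infinite subquotient, so they are locally finite. ∎

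A nonzero locally finite module has nonzero invariants, that is, vectors killed by $\mathfrak g$. So a nonzero module without invariants contains a just infinite submodule.

Call a just infinite module $V$ ***periodic*** if there is a nonzero homomorphism of nonzero degree from a submodule to $V$, and ***aperiodic*** otherwise.

**Lemma 7.** *Let $V$ be just infinite.*

1. *A nonzero homomorphism from a submodule to $V$ is injective. It is a scalar if its degree is zero.*
2. *If $V$ is aperiodic, every nonzero ungraded submodule contains a tail.*
3. *If $V$ is aperiodic and $\varphi_1,\dots,\varphi_k:V\to W$ are linearly independent homomorphisms to a module without invariants, then the resulting map $V^k\to W$ is injective.*
4. *$V$ remains just infinite after extension of scalars.*

*Proof.* (1) A homomorphism with nonzero kernel has finite-dimensional image, so it is zero. In degree zero, apply this after subtracting an eigenvalue on a component of large degree.

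(2) Choose a nonzero element $v_1+\dots+v_k$ of the submodule with as few homogeneous components as possible. Suppose $k\ge2$. For homogeneous $u\in U(\mathfrak g)$, minimality shows that $uv_1=0$ implies $uv_2=0$. Then $uv_1\mapsto uv_2$ makes $V$ periodic. So $k=1$, and $v_1$ generates a submodule containing a tail.

(3) Choose a nonzero homogeneous element $(v_i)$ of the kernel with as few nonzero entries as possible, say with $v_1\ne0$. The maps $uv_1\mapsto uv_i$ are again well defined, so they are scalars $c_i$. Then $\sum c_i\varphi_i$ kills a cofinite submodule. Its image is finite-dimensional and hence zero, a contradiction.

(4) In a nonzero submodule, choose a nonzero homogeneous tensor $\sum v_i\otimes c_i$ with as few terms as possible. The same argument and (1) make the $v_i$ proportional. So there is just one term, and the submodule contains a tail. ∎

By (1), a periodic module has a tail which is free of finite rank over $\mathbb K[q]$, for an operator $q$ commuting with $\mathfrak g$.

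**Lemma 8.** *Let $V$ be just infinite. Let $M$ be a graded space of operators on $V$, of finite width, with $[\mathfrak g,M]\subset M$. Then the elements of $M$ which kill some tail all kill a common tail.*

*Proof.* The spaces $M^{(i)}=\{b\in M: bV_{>i}=0\}$ form an increasing chain of submodules of $M$. If $M^{(i)}\ne M^{(i-1)}$, evaluation at a suitable vector of $V_i$ is a nonzero homomorphism $M^{(i)}/M^{(i-1)}\to V$. This can happen for at most $\ell(M)$ values of $i$. ∎

The next proposition constructs the coupling $q$.

**Proposition 9.** *Let $V$ be just infinite. Let $I$ be a graded space of commuting operators of positive degree on $V$, with $[\mathfrak g,I]\subset I$. If some element of $I$ kills no tail, then $V$ is of first order.*

*Proof.* Let $B$ be the unital algebra generated by $I$. As $IV$ is a nonzero submodule, $V$ is a finitely generated faithful $B$-module. So $B$ embeds in a finite sum of shifts of $V$, and has finite width. By Lemma 8 we may restrict to a tail and assume that no nonzero element of $B$ kills a tail.

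We first show that $B$ is reduced. Its nilradical is graded, and is stable under derivations since the characteristic is zero. Suppose it is nonzero. Among the nonunital subalgebras $\mathfrak a$ generated by a nonzero cyclic $\mathfrak g$-submodule of the nilradical, choose one with $\ell(\mathfrak a)$ minimal. By induction each $\mathfrak a^kV$ contains a tail, so $\mathfrak a$ is not nilpotent. Hence $\mathfrak a^2$ contains another such subalgebra, and $\ell(\mathfrak a/\mathfrak a^2)=0$. The module $\mathfrak a/\mathfrak a^2$ is cyclic, so it is finite-dimensional. Then $\mathfrak a$ is generated by finitely many commuting nilpotent elements, a contradiction.

Let $b\in B$ be nonzero and homogeneous of positive degree. The vectors killed by a power of $b$ form a submodule, because $b^{k+1}y=yb^{k+1}-(k+1)[y,b]b^k$. If it were nonzero it would contain a tail and hence equal $V$. Then $b$ would be nilpotent, as $V$ is finitely generated over $B$. So $b$ is injective, and $b:V_i\to V_{i+\deg b}$ is bijective for large $i$.

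If $b'\in B$ has the same degree as $b$, some $b'-cb$ is singular on such a component, and so is zero. Thus $B$ is a domain with $\dim B_n\le1$. Its ring of homogeneous fractions is therefore $\mathbb K[q^{\pm1}]$ with $\deg q>0$. Each fraction acts on a tail. The identity $[y,q]\in\mathbb K[q]$ holds on a common tail for the finitely many generators $y$ of $\mathfrak g$, and therefore for all $y$. ∎

### 3.2 Restriction to ideals

The next lemma adapts the classical Clifford theory of Lie algebras; compare [1].

**Lemma 10.** *Let $V$ be just infinite. Let $J$ be an ideal of $\mathfrak g$, finitely generated as a Lie algebra, which does not kill a tail of $V$.*

1. *$V$ contains a just infinite $J$-submodule $S$. For any such $S$, the module $U(\mathfrak g)S$ has a finite chain of $J$-submodules whose factors are quotients of $S$, with degrees raised by nonnegative amounts.*
2. *If $S$ is aperiodic, every $J$-homomorphism of positive degree from a tail of $S$ to $V$ is zero.*
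3. *If $S$ is aperiodic and $J$ has codimension one, then $V$ is just infinite over $J$.*

*Proof.* (1) The $J$-invariants form a $\mathfrak g$-submodule, so they vanish and $S$ exists. Since $JV$ is cofinite, $V$ and its cofinite submodule $U(\mathfrak g)S$ are finitely generated over $J$. So $U(\mathfrak g)S$ is the sum of the spaces $uS$, where $u$ runs over the words of bounded length in the generators of $\mathfrak g$. Add these spaces in order of length. Modulo the preceding ones, $v\mapsto uv$ is a $J$-homomorphism.

(2) A nonzero homomorphism of degree $d>0$ is injective, with just infinite image $S'$. Apply (1) to $S'$. As $U(\mathfrak g)S'$ contains a tail of $S$, a nonzero submodule of $S$ embeds in one of the factors. That factor is $S'$ with degrees raised by some $d'\ge0$. This makes $S$ periodic, since $d+d'\neq0$.

(3) Write $\mathfrak g=J\oplus\mathbb Kx$ with $x$ homogeneous. By finite width, there is a least $k\ge1$ for which $v\mapsto x^kv$ is not injective on $S$ modulo $\sum_{i<k}x^iS$. For $v$ in a tail of $S$ we then have a unique expression $x^kv=\sum_{i<k}x^i\varphi_i(v)$ with $\varphi_i(v)\in S$. Apply $y\in J$ and compare the coefficients of $x^{k-1}$:
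$$\varphi_{k-1}(yv)+k[y,x]v=y\varphi_{k-1}(v).$$
So $x-\varphi_{k-1}/k$ is a $J$-homomorphism of positive degree, and it vanishes by (2). A tail of $S$ is therefore $\mathfrak g$-stable, and $S$ is cofinite in $V$. Every nonzero $J$-submodule of $V$ is infinite-dimensional, so it meets $S$ and is cofinite. ∎

**Definition 11.** A finitely generated positively graded Lie algebra of finite width is ***almost simple*** if its adjoint module is just infinite and it has no nonzero abelian ideal.

**Lemma 12.** *Suppose $\mathfrak g\ne0$ has no nonzero abelian ideal. Then it has an ideal which is just infinite as a $\mathfrak g$-module. Every such ideal $J$ is almost simple and has no nonzero locally nilpotent ideal.*

*Proof.* The centre is zero, so $J$ exists. A nonzero $\mathfrak g$-ideal $I\subset J$ has $[I,I]$ cofinite, so it is a finitely generated Lie algebra. Being infinite-dimensional, it is not locally nilpotent.

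By Hartley's theorem [11], in characteristic zero the largest locally nilpotent ideal of a Lie algebra is stable under all derivations. For $J$ it is thus a graded $\mathfrak g$-ideal, so it is zero.

Any nonzero ideal of $J$ now contains a just infinite $J$-submodule $S$, and $[S,S]$ contains a tail of $S$. Since $[\mathfrak g,[S,S]]\subset[J,S]\subset S$, this tail is a $\mathfrak g$-ideal. So it is cofinite in $J$. ∎

In particular, the nonzero ideals of an almost simple algebra $J$ are almost simple.

Call a just infinite $J$-module $V$ ***faithful*** if no nonzero element of $J$ kills a tail. Then, for every $m$, the space $J_{\ge m}V$ is cofinite and $V$ has no $J_{\ge m}$-invariants. If $V$ is not faithful, some tail of $J$ kills a tail of $V$. The adjoint module is faithful.

### 3.3 Pairings of finite rank

Here we use commuting elements to produce subalgebras of finite codimension.

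**Lemma 13.** *Let $M,N$ be graded spaces of finite width, bounded below. Let homogeneous operators $a,b$, of two fixed distinct positive degrees, act on both. Suppose each space has a finite chain of stable graded subspaces on whose factors $a$ and $b$ commute. Let a bilinear form on $M\times N$ satisfy*
$$\langle au,v\rangle+\langle u,av\rangle=\kappa_a\langle u,v\rangle,\qquad \langle bu,v\rangle+\langle u,bv\rangle=\kappa_b\langle u,v\rangle .$$
*It has finite rank in each of the following cases:*

1. *$\kappa_a\kappa_b\ne0$;*
2. *$\kappa=(\kappa_a,\kappa_b)\ne0$, the operators commute on $M$, and $M$ is killed by a homogeneous polynomial in $a,b$ divisible by neither variable.*

*Proof.* Grade $R=\mathbb K[a,b]$ by the given degrees, and write $Q^\kappa=Q(\kappa_a-a,\kappa_b-b)$.

Let $P,Q$ be nonzero and homogeneous, with $P$ divisible by neither variable in case (2). We claim that $P$ and $Q^\kappa$ are coprime. A common component of their zero sets is stable under the weighted dilations centred at $0$ and at $\kappa$. The difference of the two dilation vector fields is the constant field $(\kappa_a\deg a,\kappa_b\deg b)$. So the component is a line in this direction. A line stable under the dilations centred at $0$ is a coordinate axis, which is excluded in both cases.

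Next let $E$ be a graded $R$-module of finite width, bounded below. Let $T$ be its submodule of vectors killed by a power of $(a,b)$. The elements $a^{\deg b}-cb^{\deg a}$, for $c\in\mathbb K$, have independent kernels in $E/T$. Each nonzero kernel contains an infinite-dimensional cyclic module. By finite width one of these elements is injective, so $E/T$ is finitely generated.

Also, each homogeneous vector of $E$ is killed by a nonzero homogeneous polynomial of bounded degree, since the components of $R$ have unbounded dimension. An ungraded subspace of codimension $c$ in a graded space is spanned by vectors with at most $c+1$ homogeneous components. So every cofinite ungraded submodule of $E$ has the form $E'+E^0$, where for some $D$:

- $E'$ is finitely generated and is killed by a nonzero homogeneous polynomial of degree $\le D$;
- $E^0\subset T$ is spanned by vectors each killed by such a polynomial.

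Suppose first that $M=M'+M^0$ and $N=N'+N^0$ are of this form. The form vanishes on $M^0\times N^0$, since $\kappa\ne0$. If $P$ kills $M'$ and $Q$ kills $N'$, the form on $M'\times N'$ factors through $M'/Q^\kappa M'$. This space is finite-dimensional by coprimality.

For a spanning vector $u\in M^0$ killed by $P_u$, the functional $\langle u,\cdot\rangle$ on $N'$ is killed by $Q$, by $P_u^\kappa$, and by a power of the maximal ideal $\mathfrak m$ of $\kappa$. By Bézout's theorem it is killed by $\mathfrak m^{D^2}$. All these functionals thus factor through the finite-dimensional space $N'/\mathfrak m^{D^2}N'$. The case $M'\times N^0$ is symmetric. In case (2) we use the given polynomial for $P$ and every $P_u$.

In general, allow the factors of the chains to be cofinite ungraded submodules as above, and induct on the total length of the chains. Let $M_1$ be an intermediate term of the chain of $M$, the argument for $N$ being symmetric. By induction $N_1=M_1^\perp$ is cofinite in $N$. It is stable, and the form on $M/M_1\times N_1$ has finite rank by induction. The lemma follows. ∎

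Suppose $a,b$ commute on $E$. If $ab$ is not locally nilpotent, the support of the finitely generated module $E/T$ contains a point $\kappa$ with $\kappa_a\kappa_b\ne0$. If $a$ is not locally nilpotent, it contains a point $\kappa\ne0$. In either case there is a linear form $\xi\neq0$ on $E$ with
$$\xi\circ a=\kappa_a\xi,\qquad \xi\circ b=\kappa_b\xi.\tag{4}$$
Since $\kappa\neq0$, such a form vanishes on no tail.

**Corollary 14.** *Let $J$ be almost simple. Let $V$ be a module, bounded below, with $J_{\ge m}V$ cofinite for all $m$. Suppose that $a,b\in J$ and a linear form $\xi\ne0$ on $V$ satisfy (4), and that the hypotheses of Lemma 13 hold for $M=J$ and $N=V$. Then*
$$J_\xi=\{y\in J:\xi(yV)=0\}$$
*is a cofinite ungraded subalgebra containing no tail.*

*Proof.* It is clearly a subalgebra, and it is cofinite by Lemma 13 applied to $\xi(yv)$. If it contained $J_{\ge m}$, then $\xi$ would vanish on a tail. ∎

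## 4 Characterization of just infinite modules

An almost simple algebra $J$ is ***linear*** if some tail embeds in $\mathfrak{gl}_r(F)$ for a field $F\supset\mathbb K$, and ***nonlinear*** otherwise. We treat the two cases in turn.

### 4.1 The linear case

We use Rowen's theorem [18]: in a prime ring with a polynomial identity, every nonzero ideal contains a nonzero central element. For a $\mathbb Z$-graded ring, primeness can be tested on graded ideals.

**Proposition 15.** *A linear almost simple algebra has a tail $J$ with the following properties.*

1. *$J$ is a Lie algebra over $\mathbb K[q]$, free of finite rank, for an operator $q$ of positive degree.*
2. *Every faithful just infinite $J$-module is periodic.*

*Proof.* (1) Choose the tail $J\subset\mathfrak{gl}_r(F)$ so that all smaller tails have the same $F$-span. The associative algebra $A$ generated by $\operatorname{ad}J$ embeds in $\operatorname{End}_F(FJ)$, so it has a polynomial identity. None of its nonzero elements kills a tail. For a nonzero graded ideal $I$ of $A$, the space $IJ$ contains a tail. So $A$ is prime, and it has a nonzero homogeneous central element $q$ of positive degree. This operator is injective and satisfies $q[y,z]=[y,qz]$.

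(2) The finite-dimensional algebra $J\otimes_{\mathbb K[q]}\mathbb K(q)$ is not nilpotent. Jacobson's form of Engel's theorem [12, Ch. II] says that a finite-dimensional Lie algebra spanned by a bracket-closed set of ad-nilpotent elements is nilpotent. So some homogeneous $a\in J$ is not ad-nilpotent.

Put $b=qa$, so that $[a,b]=0$ and $\operatorname{ad}b=q\operatorname{ad}a$. By homogeneity the eigenvalues of $\operatorname{ad}a$ have the form $\alpha q^{\deg a/\deg q}$. Hence $J$ is killed by a product of polynomials $a^{\deg b}-cb^{\deg a}$ with $c\ne0$, as required in Lemma 13(2).

Let $V$ be faithful and just infinite. Suppose that $a$ is locally nilpotent on $V$, and fix $v\ne0$. For each $y$, the element $(\operatorname{ad}a)^ny$ kills $v$ when $n$ is large. For large $k$ the operator $\operatorname{ad}a$ is injective on $(\operatorname{ad}a)^kJ$, so this space is finitely generated over $\mathbb K[\operatorname{ad}a]$. Hence $(\operatorname{ad}a)^nJ$ kills $v$ for large $n$.

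Over $\mathbb K(q)$ this space spans the Fitting one-component of $\operatorname{ad}a$. The subalgebra generated by that component is normalized by the null component, so it is a nonzero ideal. It meets $J$ in a nonzero graded ideal, so it is the whole algebra. Thus $(\operatorname{ad}a)^nJ$ generates a graded $\mathbb K[q]$-subalgebra of full rank, which contains a tail. This tail kills $v$, a contradiction.

So there is a form $\xi$ as in (4), and $J_\xi$ is cofinite by Corollary 14. The space $J'=\{y:[y,J]\subset J_\xi\}$ is also cofinite, since it contains the kernel of the action of $J_\xi$ on $J/J_\xi$. Now $[J',J]\subset J_\xi$ is a $\mathbb K[q]$-submodule. It is cofinite, because its top components span a space containing $[J_{\ge n},J]$ for some $n$. So it contains the ungraded ideal $p(q)J$ for some polynomial $p\ne0$.

Then $(p(q)J)V$ is a nonzero ungraded submodule killed by $\xi$. It contains no tail, so $V$ is periodic by Lemma 7(2). ∎

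### 4.2 Absence of long gaps in the nonlinear case

In this subsection and the next, $J$ is almost simple and nonlinear. A faithful periodic module of a nonzero ideal would embed that ideal in $\mathfrak{gl}_r(\mathbb K(q))$. So all such modules are aperiodic. Applying Lemma 10(3) repeatedly gives:

> Every faithful just infinite $J$-module is just infinite and aperiodic over every tail of $J$.

Call a module $V$ ***perfect*** if $J_{\ge m}V=V$ for all $m$. Call it ***full*** if both $V$ and its graded dual are perfect. Here $(V^*)_i=(V_{-i})^*$. The condition on the dual says that no tail of $J$ has nonzero invariants in $V$.

**Lemma 16.** *Let $X,Y,Z$ be modules with $Y$ and $Z$ perfect. Let $\tau$ be a homogeneous invariant trilinear form on $X\times Y\times Z$, and let $x\in X$ be homogeneous. If $\tau(x,Y_{\ge1},Z)=0$, then $\tau(x,Y,Z)=0$.*

*Proof.* For a module $S$, let $h(S)$ be the span of the homogeneous maps $S\to Z^*$ which commute with some tail of $J$. We claim that $h(S)$ is finite-dimensional.

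By Lemma 6 and left exactness, we may take $S$ locally finite or just infinite. If $S$ is locally finite or not faithful, it is locally finite over a tail of $J$. Then $h(S)=0$, since no tail has invariants in $Z^*$. If $S$ is faithful, apply Lemma 7(3) over a small tail of $J$. It shows that $k$ independent homogeneous elements of $h(S)$ embed a sum of $k$ shifts of $S$ in $Z^*$. So $k\le wg$, where $w$ is the width of $Z$ and $J$ is generated in degrees $\le g$. This proves the claim.

Now take $S=U(J)x$. By invariance $\tau(S,Y_{\ge1},Z)=0$. So $\tau$ defines an equivariant map from $Y/Y_{\ge1}$ to the linear maps $S\to Z^*$. Every element of $Y/Y_{\ge1}$ is killed by a tail of $J$, so the image lies in $h(S)$. It is finite-dimensional and perfect, hence zero. ∎

We apply this to limits of modules. Fix a nonprincipal ultrafilter on $\mathbb N$. The ***limit*** of $V$ along integers $n_k$ has as its $i$th component the ultraproduct of the spaces $V_{n_k+i}$. It is a module over the ultrapower of $\mathbb K$, and its width is at most that of $V$.

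This ultrapower is again isomorphic to $\mathbb C$. After extension of scalars $J$ stays almost simple, by Lemma 7(4), and stays nonlinear. So all our results apply over it, and we keep the same notation.

Each tail of $J$ is finitely generated, so perfectness is a condition on boundedly many neighbouring degrees for each $m$. Hence limits of full modules are full. So are limits of a faithful just infinite module along $n_k\to\infty$. A nonzero full module is nonzero in one of any $g$ consecutive degrees, so its limits are nonzero.

**Lemma 17.** *Let $V$ be faithful and just infinite.*

1. *There is a $k$ such that no nonzero homogeneous element of $J$ kills $k$ consecutive components of $V_{\ge0}$.*
2. *There is a $k$ such that the span $JV_{\le k}$ of the vectors $yv$, with $y\in J$ and $v\in V_{\le k}$, is cofinite.*

*Proof.* (1) Otherwise faithfulness gives, for each $k$, a homogeneous $y_k$ and a degree $n_k\ge k$ with $y_kV_{n_k}\ne0$ and $y_kV_{n_k-i}=0$ for $1\le i\le k$. Let $X$ be the limit of $J$ along $\deg y_k$. Let $Z$ be the limit of $V$ along $n_k$, and let $Y$ be the dual of its limit along $n_k+\deg y_k$. The form $\tau(y,\eta,v)=\eta(yv)$ and the element $x=(y_k)$ contradict Lemma 16.

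(2) Otherwise choose $n_k$ with $V_{n_k}\subset J_{\ge k}V$ and $V_{n_k}\not\subset JV_{\le k}$. Choose $\eta_k\in (V_{n_k})^*$, nonzero and vanishing on $JV_{\le k}$. Let $i_k$ be the least $i$ with $\eta_k(J_{n_k-i}V_i)\ne0$. Then $i_k>k$ and $n_k-i_k\ge k$.

Let $X$ be the dual of the limit of $V$ along $n_k$. Let $Y$ be the limit of $J$ along $n_k-i_k$, and $Z$ the limit of $V$ along $i_k$. The form $\tau(\eta,y,v)=\eta(yv)$ and the element $x=(\eta_k)$ contradict Lemma 16. ∎

### 4.3 Identification of the nonlinear algebras

We need Cartan's classification in the following form [10]. Suppose an infinite-dimensional complex Lie algebra has a cofinite maximal subalgebra containing no nonzero ideal. Then it is isomorphic to a dense subalgebra of one of the algebras $W_r,S_r,CS_r,H_r,CH_r,K_r$ of formal vector fields in $r$ variables.

The associated graded algebra $\mathfrak X$ of each of these consists of polynomial vector fields. Its positive part is finitely generated, and $\dim\mathfrak X_k\to\infty$ except for $W_1=\mathbb K[[z]]\partial_z$.

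**Lemma 18.** *If $J$ has a cofinite ungraded subalgebra $\mathfrak h$ containing no tail, then a tail of $J$ embeds in $\mathbb K[[z]]\partial_z$.*

*Proof.* Choose $m$ so large that $J'=\mathfrak h+J_{\ge n}$ is the same for all $n\ge m$. Let $\mathfrak m\supset\mathfrak h$ be a maximal ungraded subalgebra of $J'$. It contains no tail.

If $I\subset\mathfrak m$ is an ungraded ideal of $J'$, then $I\cap J_{\ge m}=0$ by Lemma 7(2), applied to the adjoint module of $J_{\ge m}$. So $[I,J_{\ge m}]=0$, and $I=0$. Cartan's classification therefore applies to $J'$.

Choose finitely many elements of $J'$ whose leading terms generate $\mathfrak X_{>0}$. Their commutators of length at most $k$ span a space of dimension at least $\sum_{i=1}^k\dim\mathfrak X_i$. They lie in $J_{\le ck}$ for a constant $c$, and this space has dimension $O(k)$. Only $W_1$ is possible. ∎

Put $\theta=x\,d/dx$ and $e_j=x^j\theta$. The ***positive Witt algebra*** is $\mathfrak w=\bigoplus_{j\ge1}\mathbb Ke_j$, with $[e_j,e_k]=(k-j)e_{j+k}$.

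**Proposition 19.** *A nonlinear almost simple algebra has a tail which, after division of its degrees by a common factor, is isomorphic to a tail of $\mathfrak w$.*

*Proof.* Suppose first that every tail of $J$ contains two commuting nonzero homogeneous elements of different degrees. Commuting elements of $\mathbb K[[z]]\partial_z$ are proportional. So by Lemma 18, over $\mathbb K$ and over its iterated ultrapowers,
$$\text{every cofinite ungraded subalgebra of $J$ contains a tail.}\tag{5}$$
Steps 1–3 derive a contradiction.

*Step 1: some nonzero homogeneous element is ad-nilpotent.* Let $a,b$ be a commuting pair as above. By Corollary 14 and (5), the operator $ab$ is locally nilpotent on the adjoint module. It is also locally nilpotent on each tail of a full module, and hence on the full module.

For a module $V$ and a residue $\rho$ modulo $\deg a$, let $s_{a,\rho}$ be the least rank of $a^k|_{V_n}$, over all $k\geq1$ and $n\equiv\rho$. Put $s_a=\sum_\rho s_{a,\rho}$, and define $s_b$ in the same way. Consider the nonzero full modules over iterated ultrapowers of $\mathbb K$ whose width is at most that of $J$. Choose one, $V$, with $s_a+s_b$ maximal.

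Passing to a limit cannot decrease $s_a$ or $s_b$. Suppose that for every $k$ there were an $n_k$ such that $a^{2k}$ has rank greater than $s_{a,n_k}$ on $V_{n_k-k\deg a}$. The limit along $n_k$ would then have larger $s_a$. So for large $N$ the operators $a^N$ and $a^{2N}$ have the same rank in every degree, and likewise for $b$. Hence
$$V=\ker a^N\oplus V^a=\ker b^N\oplus V^b,$$
where $a$ is bijective on $V^a=a^NV$ and $b$ is bijective on $V^b=b^NV$. Local nilpotence of $ab$ gives $a^NV^b=0=b^NV^a$.

For $u\in U(J)$, let $\Phi(u):V^b\to V^a$ be the corresponding component of $u$. The map $\Phi$ commutes with $\operatorname{ad}a$ and $\operatorname{ad}b$. On linear maps $V^b\to V^a$, each of these operators is a sum of a bijective and a nilpotent operator which commute. So both are injective there. Since $\operatorname{ad}a\operatorname{ad}b$ is locally nilpotent on $J$, we get $\Phi(J)=0$. Thus $JV^b\subset\ker a^N$, and $(\operatorname{ad}a)^{2N}J$ kills $V^b$.

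We show by induction on $k$ that $\Phi(y_1\cdots y_k)=0$, starting from $\Phi(1)=0$. Each term of $(\operatorname{ad}a)^{2Nk}(y_1\cdots y_k)$ has a factor in $(\operatorname{ad}a)^{2N}J$. Modulo shorter products this factor can be moved to the right, so $\Phi$ kills the term. Injectivity of $\operatorname{ad}a$ completes the induction.

Therefore either $b^NV=0$, or $a^N$ kills the nonzero submodule $U(J)V^b$. A nonzero submodule of a full module has zero annihilator in $J$. So $a$ or $b$ is ad-nilpotent.

*Step 2: a Jordan algebra with a non-nilpotent element.* In this step and the next, a capital letter denotes the adjoint operator of the corresponding element. We use the following facts, valid in characteristic zero; see also [21, §2].

- If $E^n=0$ with $n\ge4$, then $(\operatorname{ad}E^{n-1}y)^{n-1}=0$ for all $y$ (Kostrikin).
- If $E^2=0$, then $e$ generates a locally nilpotent ideal (Grishkov [9]).
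- If $E^3=0$, then $J_e=J/\ker E^2$ is a Jordan algebra under $u\circ v=[[u,e],v]$. Its quadratic operator $U_f$ is induced by a nonzero multiple of $F^2E^2$. For $e'=E^2f$ we have $E'^3=0$ and $E'^2=E^2F^2E^2$ (see [6]).

By Step 1 there are nonzero homogeneous $e$ with $E^3=0$. For each of them $J_e\ne0$, by Lemma 12. We claim that, for some such $e$, the algebra $J_e$ has a homogeneous element which is not nilpotent.

For a homogeneous operator $T$ on $J$, let $\operatorname{rk}T$ be the limit of $n^{-1}\dim T(J_{\le n})$ along the ultrafilter. The usual rank inequalities hold, by summing them degree by degree. They include Frobenius' inequality
$$\operatorname{rk}(AB)+\operatorname{rk}(BC)\le\operatorname{rk}B+\operatorname{rk}(ABC).$$
By Lemma 17(1), $\operatorname{rk}(\operatorname{ad}y)$ has a positive lower bound over all nonzero homogeneous $y$.

Suppose the claim is false. Given $e$, we can then choose a homogeneous $f$ whose class in $J_e$ is nonzero with square zero. Put $e'=E^2f\ne0$. Since $U_f^2=U_{f\circ f}=0$, we have $E^2F^2E^2F^2E^2=0$. Hence
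$$\operatorname{rk}E'^2\le\tfrac12\operatorname{rk}E^2 .$$

The vanishing of the square also says that $E^2y=0$ for $y=F^2e$. So $E^2Y-2EYE+YE^2=0$, where $Y=F^2E-2FEF+EF^2$. Expanding $EYE$ writes $EFEFE$ in the form $E^2A+BE^2$. Thus $\operatorname{rk}(EFEFE)\le2\operatorname{rk}E^2$. Since $E'=E^2F-2EFE+FE^2$, Frobenius' inequality gives
$$\operatorname{rk}E'\le\operatorname{rk}(EFE)+2\operatorname{rk}E^2\le\tfrac12\operatorname{rk}E+3\operatorname{rk}E^2 .$$
Iterating $e\mapsto e'$ makes $\operatorname{rk}E$ tend to zero. This contradiction proves the claim.

*Step 3: contradiction with (5).* Fix homogeneous $e,f$ with $E^3=0$ and $f$ not nilpotent in $J_e$. The weight filtration of $E$ is
$$J^{-2}=J,\quad J^{-1}=\ker E^2,\quad J^0=\ker E+\operatorname{im}E,\quad J^1=\ker E\cap\operatorname{im}E,\quad J^2=\operatorname{im}E^2,\quad J^3=0 .$$
In characteristic zero, weight filtrations are compatible with tensor products [4, §1.6]. Being built from kernels and images of powers, they are preserved by maps which intertwine the nilpotent operators. As $E$ is a derivation, $[J^i,J^j]\subset J^{i+j}$.

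Put $p=E^2f$, $a=[p,f]$ and $b=[[a,p],f]$. Then $a,b\in J^0$ and $\deg b=2\deg a$.

We compute in the associated graded algebra, where $p$ has weight $2$, $f$ has weight $-2$, and both extreme components are abelian. Write $p_k=(\operatorname{ad}a)^kp$ and $f_k=(\operatorname{ad}a)^kf$. From $[a,a]=0$ we get $b=[p_1,f]=-[p,f_1]$. It follows that $[b,p]=p_2$ and $[b,f]=-f_2$, so
$$[b,a]=[p_2,f]-[p,f_2].$$
Applying $\operatorname{ad}a$ to the two expressions for $b$ and adding shows that the right side also equals $2[a,b]$. So $[a,b]=0$ in the associated graded algebra. Thus $a$ and $b$ commute on each factor $J^i/J^{i+1}$.

In $J$ we have $a=E[Ef,f]=[f\circ f,e]$. So $a$ acts on $J/J^{-1}=J_e$ as Jordan multiplication by $f\circ f$. In this quotient $bf=-a^2f$. Hence $(ab)^kf$ is, up to sign, a Jordan power of $f$, and is nonzero. So $J/J^{-1}$ carries a form $\xi$ as in (4) with $\kappa_a\kappa_b\ne0$. Corollary 14 with $V=J$ contradicts (5).

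*Step 4: conclusion.* After passing to a tail, nonzero homogeneous elements of different degrees never commute. Hopf's lemma says that a complex bilinear map $A\times B\to C$ without zero divisors, with $A,B\ne0$, has $\dim C\ge\dim A+\dim B-1$. If $\dim J_m\ge2$ and $J_n\neq0$ with $n>m$, it gives $\dim J_{n+km}\ge k+1$ for all $k$. So all components have dimension at most one.

The set of degrees of a graded subalgebra is closed under sums of distinct elements. If it is infinite, choose finitely many degrees with the same greatest common divisor as the whole set, and one larger degree. These generate all large multiples of that divisor. So every graded subalgebra is finitely generated. Taking top components shows that every ungraded subalgebra is finitely generated, and that there is no nonzero finite-dimensional ungraded ideal.

Mathieu [16, Theorem B] proved that a positively graded Lie algebra with these two properties, with components of dimension at most one, and with degrees of greatest common divisor $1$, has a graded embedding with cofinite image in $\operatorname{Der}\mathbb K[x]$. This finishes the proof. ∎

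### 4.4 Modules over the positive Witt algebra

The module of ***tensor densities*** $\mathcal F_{\delta,\mu}=\mathbb K[x^{\pm1}]$ is defined by $e_jx^n=(n+\mu+\delta j)x^{n+j}$.

**Theorem 20.** *Let $m\geq 1$. Every faithful just infinite module of finite width over $J=\mathfrak w_{\ge m}$ has a tail isomorphic to a tail of some $\mathcal F_{\delta,\mu}$.*

The idea is to let vector fields with a pole at $x=1$ act on the completion of the module.

*Proof.* Call the module $V$. The algebra $J$ is almost simple. It is nonlinear, since Proposition 15(1) would give commuting elements $a$ and $qa$ of different degrees.

*Step 1: the annihilator $P\subset U(J)$ of $V$ is nonzero.* Take $k$ as in Lemma 17(2). For $u\in U(J)_d$ and homogeneous $v\in V_{\le k}$, the diagonal action on $J\otimes V$ has the form
$$u(e_j\otimes v)=\sum_{s=0}^de_{j+s}\otimes v_s(j).$$
Here $v_s(j)\in V_{\deg v+d-s}$ is a polynomial in $j$ of degree at most $d$. So killing $J\otimes V_{\le k}$ imposes $O(d^2)$ linear conditions on $u$.

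The dimension of $U(J)_d$ is the number of partitions of $d$ into parts $\geq m$, which is not $O(d^2)$. Hence some $u\ne0$ kills $JV_{\le k}$, and so kills a tail. For large $n$ we then have $0\ne ue_n\in P$.

*Step 2: a relation with a pole.* Put $z=x-1$ and $\widehat V=\prod_nV_n$. Expanding at $x=0$, the vector fields in $J[z^{-1}]$ act on $\widehat V$. Let $\Pi=J[z^{-1}]/J$ be the ungraded module of polar parts at $1$, with basis $\pi_l=z^{-l}\partial_z$ for $l\ge1$. We obtain an equivariant map
$$\Psi:\Pi\otimes V\longrightarrow\widehat V/V .$$

We claim that $\Psi$ is not injective. Otherwise $P$ kills $\Pi\otimes V$. Then the coproduct of $U=U(J)$ satisfies $\Delta P\subset Q\otimes U+U\otimes P$, where $Q$ is the annihilator of $\Pi$. The formula
$$[z^\nu\partial_z,z^{-l}\partial_z]=-(l+\nu)z^{\nu-l-1}\partial_z\tag{6}$$
shows that no nonzero element of $J$ acts on $\Pi$ as a scalar. So $Q\cap(\mathbb K+J)=0$.

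Choose $0\ne u\in P$ of least Poincaré–Birkhoff–Witt degree. If a linear form $\varphi$ on $U$ kills $Q$ and $1$, then $(\varphi\otimes\mathrm{id})\Delta u$ lies in $P$ and has smaller degree. So it is zero. Its leading part is the derivative of the symbol of $u$ in the direction $\varphi|_J$, and this direction is arbitrary. Hence $u$ is a nonzero scalar, which is absurd.

*Step 3: reduction to a simple pole.* We first show that any ungraded $z^3J$-homomorphism $\varphi:X\to V$, defined on a nonzero ungraded $z^3J$-submodule $X\subset V$, is a scalar.

The top components of $X$ span a nonzero submodule over $\mathfrak w_{\ge m+3}$. It is cofinite and finitely generated, by Section 4.2. Lifting its generators to $X$ shows that $\varphi$ raises top degrees by a bounded amount. If $\varphi\ne0$, let $d\in\mathbb Z$ be the least such bound. Then $\varphi$ induces a nonzero homomorphism of degree $d$ on top components. By aperiodicity $d=0$, and the induced map is a scalar $c$. Now $\varphi-c$ strictly lowers top degrees, so the same argument forces $\varphi=c$.

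Let $r$ be the least pole order of a nonzero element $\sum_{l\le r}\pi_l\otimes v_l$ of $\ker\Psi$, and suppose $r\ge2$. Such an element is determined by $v_r$. So $v_r\mapsto v_{r-1}$ is a well-defined map $\varphi$ on the nonzero space $X$ of all these $v_r$. Let $y=(cz^2+\cdots)\partial_z\in z^2J$. By (6), $X$ is stable under $y$, and
$$\varphi(yv)=y\varphi(v)-(r+2)c\,v .$$
Taking $c=0$ shows that $\varphi$ is a scalar. Taking $c\ne0$ then gives a contradiction. So $r=1$, which means that
$$X=\{v\in V:(z^{-1}e_m)v\in V\}\ne0 .$$

*Step 4: evaluation at $x=1$.* Let $\theta$ act on $V_n$ as $n$. Identify $f\theta$ with $f$, and put
$$\mathfrak d=\{f\in\mathbb K+x^m\mathbb K[x]: f(1)=0\}.$$
This Lie algebra preserves simple poles at $1$, so it preserves $X$. The top components of $X$ span a nonzero $\mathfrak w_{\ge m+1}$-submodule, so $X$ is cofinite. It contains no tail, because $(z^{-1}e_m)v=-\sum_{j\ge m}e_jv$ and no tail of $J$ has invariants.

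Let $I\neq0$ be the kernel of the action of $\mathfrak d$ on $V/X$. For $f\in I$ and $h\in x^m\mathbb K[x]$ we have $[f,hf]=f^2\theta h\in I$. So $I$ contains a nonzero ideal of $\mathbb K[x]$. Let $(p)$ be the largest one.

For $f\in\mathfrak d$ and $h\in\mathbb K[x]$ we have $h[f,p]=[f,hp]-f(\theta h)p\in I$. Thus $p$ divides $[f,p]$, and so divides $f\,\theta p$. The elements of $\mathfrak d$ have no common zero other than $1$, so $p=x^i(x-1)^{i'}$. The terms of the derived series of $\mathfrak d$ vanish to increasing orders at $0$ and $1$. Hence $\mathfrak d/I$ is solvable.

Choose $N$ so that all tails of $V_{\ge N}$ have the same nonzero image in $V/X$. Lie's theorem, applied to this image, gives a linear form $\xi$ on $V_{\ge N}$ which vanishes on no tail and is an eigenvector for $\mathfrak d$. Let $D(j)$ be the eigenvalue of $e_j-\theta$. Then
$$\xi(e_jv)=(n+D(j))\,\xi(v)\qquad(v\in V_n,\ n\geq N,\ j\ge m).$$

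The character kills $x^j(x-1)^{i'}$ for large $j$, so $D(j)$ is a polynomial for large $j$. It also kills commutators, so
$$(k-j)D(j+k)=kD(k)-jD(j).$$
If the polynomial has degree $d$, the leading terms give $(k-j)(j+k)^d=k^{d+1}-j^{d+1}$. This forces $d\le1$. Taking $k$ large then gives $D(j)=\mu+\delta j$ for all $j\ge m$.

So $v\mapsto\xi(v)x^n$, for $v\in V_n$, is a homomorphism $V_{\ge N}\to\mathcal F_{\delta,\mu}$. It kills no tail, so it is injective. Its image contains a tail, since for large $n$ the coefficient $n+\mu+\delta j$ vanishes for at most one $j$. ∎

### 4.5 Proof of the main theorem

*Proof of Theorem 3.* Let $V$ be just infinite. By Lemma 8 we may replace $V$ by a tail, and $\mathfrak g$ by its image, so that no nonzero element of $\mathfrak g$ kills a tail. If $\mathfrak g$ has a nonzero abelian ideal, Proposition 9 applies.

Otherwise Lemma 12 gives an almost simple ideal $J$. Its tails are ideals of $\mathfrak g$, so we may assume that $J$ is as in Proposition 15 or Proposition 19. Take a just infinite $J$-submodule $S\subset V$. The invariants of a tail of $J$ form a $\mathfrak g$-submodule of $V$, so they vanish. Hence $S$ is faithful.

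*Case 1: $J$ is linear.* Then $S$ is periodic. Replacing it by a tail, we may assume that it is free of finite rank over $\mathbb K[q]$ and that $J$ acts $\mathbb K[q]$-linearly. The image $A$ of $U(J)$ in $\operatorname{End}S$ has a polynomial identity. None of its nonzero elements kills a tail, so it is prime, as in Proposition 15.

Let $A'$ be the image of $U(J)$ acting on $V'=U(\mathfrak g)S$, and let $\mathfrak n$ be the kernel of $A'\to A$. By Lemma 10(1), $\mathfrak n^k=0$ for some $k$. For a derivation $\partial$ of $A'$ and $u_i\in\mathfrak n$,
$$0=\partial^k(u_1\cdots u_k)\equiv k!\,\partial u_1\cdots\partial u_k\pmod{\mathfrak n}.$$
So the ideal $\mathfrak n+\partial\mathfrak n$ has nilpotent image in the prime ring $A$, and $\partial\mathfrak n\subset\mathfrak n$.

In particular $[\mathfrak g,\mathfrak n]\subset\mathfrak n$. The vectors killed by $\mathfrak n$ therefore form a $\mathfrak g$-submodule containing $S$. Hence $\mathfrak n=0$ and $A'=A$. By Rowen's theorem the centre of $A'$ has a nonzero part of positive degree. This part is stable under $\mathfrak g$, so Proposition 9 applies to $V'$, which contains a tail of $V$.

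*Case 2: $J$ is nonlinear.* Then $J$ is a tail of $\mathfrak w$, with degrees multiplied by some $d$. The module $S$ is concentrated in one residue class modulo $d$. By Theorem 20 we may take $S$ to be a tail of $\mathcal F_{\delta,\mu}$, regraded accordingly. So all of $\mathfrak w$ acts on $S$.

Every homogeneous derivation of positive degree of a tail of $\mathfrak w$ is the adjoint action of an element of $\mathfrak w$ (Buzaglo [2]; it also follows from [16, Theorem A]). For homogeneous $y\in\mathfrak g$, let $\bar y\in\mathfrak w$ induce the same derivation of $J$. Then $v\mapsto yv-\bar yv$ is a $J$-homomorphism $S\to V$ of positive degree. It is zero by Lemma 10(2).

So $S$ is a $\mathfrak g$-submodule, and it contains a tail of $V$. Multiplication by $x$ is the required operator $q$, since $[e_j,x]=x^{j+1}$. ∎

## 5 Comments on reducible sequences

Theorem 4 does not describe the locally finite factors or the mixing between different blocks. The mixing need not satisfy an equation of any finite order.

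*Example 2.* Let $(c_l)_{l\ge0}$ be any sequence with $c_0\ne0$. Put
$$\lambda_{i,2}=1,\qquad\lambda_{2l+1,2k+1}=\sum_{s=0}^k(-1)^s\binom ks c_{l+s},$$
and let all other entries be zero. By [5], an array comes from a sequence of trees if it has a nonzero entry with $i+j=n$ for each $n\geq2$ and satisfies
$$\lambda_{i,j}\lambda_{i+j,k}-\lambda_{j,k}\lambda_{i,j+k}=\lambda_{i,k}\lambda_{i+k,j}-\lambda_{k,j}\lambda_{i,j+k}.$$
Here the only nontrivial relations are $\lambda_{i,k+2}=\lambda_{i,k}-\lambda_{i+2,k}$ for odd $k$, and they hold. Since $\lambda_{n-2,2}\ne\lambda_{2,n-2}$ for $n\ge5$, the space of primitives is finite-dimensional.

There are two blocks, formed by the odd and the even orders. The ratio
$$\frac{\lambda_{i,2}\lambda_{i+2,1}}{\lambda_{i,1}\lambda_{i+1,2}}=\frac{c_{l+1}}{c_l}\qquad(i=2l+1)$$
is unchanged by rescaling the $t_n$. For $c_l=2^{l^2}$ it is not a rational function of $i$ on any arithmetic progression. So no rescaling makes the diagonals of the array eventually polynomial on residue classes.

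The condition on primitives is needed in order to treat all Feynman rules at once.

*Example 3.* Let $H$ be the polynomial algebra on primitive elements of degrees $1,2,4,8,\dots$. Let $C$ be the span of the square-free monomials. Then $C$ has one dimension in each degree, and its dual is $\mathbb K[y_0,y_1,\dots]/(y_0^2,y_1^2,\dots)$. This module has no nonzero locally finite submodule. It also has no just infinite subquotient, since each $y_k$ would act on one either injectively or as zero. So the chain of Theorem 4 does not exist.

Something does survive without that condition. Fix $D$, and consider the Feynman rules with $\sigma_j=0$ for $j>D$. These include the tree factorial rules. They act through the finitely generated subalgebra generated by $\mathfrak g_{\le D}$, to which Lemma 6 and Theorem 3 apply. So every sequence of [5] has a finite chain of subspaces stable under the corresponding operators $D_\sigma$, whose factors are locally finite or satisfy the first-order equation (2).
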